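\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Crys}{Crys}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\FRP}{\mathrm{FRP}}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
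\newcommand{\ul}{\underline}

\title[The Riemann--Hilbert correspondence for Cartier crystals]
{A direct proof of the Riemann--Hilbert correspondence for Cartier crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 13A35, 14F20}
\keywords{Cartier crystals, relatively perfect site, extensions of the additive group}

\begin{document}

\begin{abstract}
Baudin and R\"ulling proved that taking fixed points identifies the bounded derived category of Cartier crystals on a Noetherian $F$-finite scheme with the dual-constructible complexes on Kato's flat and relatively perfect site. We give a short proof which uses no duality theorem. It rests on an elementary computation of the extension groups between coherent sheaves on that site.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemann--Hilbert correspondence recovers a module with operators from its sheaf of solutions. In characteristic $p$, the basic case is that of a coherent sheaf with a $p$-linear endomorphism. Its fixed points form a constructible \'etale sheaf, which determines it up to nilpotence. This goes back to Katz \cite{Katz73}, and was developed in \cite{EK04,BP09,BL19}.

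For the Cartier modules of \cite{BB11}, the endomorphism is $p^{-1}$-linear, and the \'etale sheaf of fixed points has too many endomorphisms. Baudin and R\"ulling \cite{BR26} showed that the problem disappears on the flat and relatively perfect site $X_{\FRP}$ of Kato \cite{Kat86,Kat87}. The purpose of this article is to give a simpler proof of their theorem. Write $\Lambda=W_n(\bF_q)$, and let $\Crys_X$ be the category of coherent Cartier modules on $W_nX$ modulo the nilpotent ones.

\begin{thmletter}[Theorems \ref{thm:ff} and \ref{thm:image}]\label{thmA}
Let $X$ be a Noetherian $F$-finite $\bF_q$-scheme. The fixed point functor $\Sol\colon\Crys_X\to\Sh(X_{\FRP},\Lambda)$ is exact and fully faithful. The induced functor
\[ \Sol\colon D^b(\Crys_X)\longrightarrow D^b(X_{\FRP},\Lambda) \]
is fully faithful, and its essential image is the category of dual-constructible complexes.
\end{thmletter}

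For $\Lambda=\bF_p$ this is \cite[Theorem A]{BR26}, and the general case is the version treated in \cite[\S4]{BR26}. Dual-constructible complexes are recalled in Definition \ref{def:dc}.

The proof in \cite{BR26} writes $\Sol$ as a composite of three functors: the Grothendieck duality between Cartier and Frobenius crystals \cite{Bau23,Bau25} (see also \cite{Ren26}), the correspondence for Frobenius crystals, and Kato's duality. The last of these has to be extended to singular schemes, and it depends on Breen's vanishing theorem \cite{Bre81}. The essential image is then determined using the structure of the de Rham--Witt complex.

We use none of these results. Instead we compute extension groups directly. A quasi-coherent sheaf $M$ on $W_nX$ defines a sheaf $\ul M$ on $X_{\FRP}$, and relative perfectness gives $\ul{F_*M}=\ul M$. It turns out that this identification accounts for all morphisms and all extensions.

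\begin{thmletter}[Theorem \ref{thm:ext}]\label{thmB}
Let $M$ be a coherent and $N$ a quasi-coherent sheaf on $W_nX$. For all $i\geq0$, the natural map
\[ \bigoplus_{d\in\bZ}\ \colim_a\ \Ext^i_{W_nX}(F^a_*M,F^{a+d}_*N)\longrightarrow\Ext^i_{X_{\FRP},\Lambda}(\ul M,\ul N) \]
is bijective.
\end{thmletter}

In particular the right-hand side is graded. A Cartier operator $\kappa$ acts on it with degree $-1$, so the kernel and cokernel of $\kappa-1$ can be read off, and full faithfulness follows quickly. The essential image is then found by gluing, starting from linear algebra over a field.

The core of Theorem \ref{thmB} is the vanishing of the higher extensions of the additive group, Proposition \ref{prop:Ga}. Such vanishing theorems are due to Breen \cite{Bre81} over a perfect base and to Kato \cite[\S2]{Kat86} in the relative setting. Breen's theorem has other proofs, by functor homology \cite{FLS94,Kuh95} and by $v$-descent (an argument of Scholze, see \cite[Appendix]{Mat22}). We give a short argument which we have not found in the literature. The extension groups are graded by weight, Frobenius multiplies weights by $q$, and the Artin--Schreier sequence makes $F-1$ surjective on them. This forces them to vanish.

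The closest precedent for our strategy is Mathew's derivation of the correspondence for Frobenius modules from Breen's theorem \cite{Mat22}. Several auxiliary lemmas below are known; they are credited where they occur, and proved. Besides standard algebraic geometry, we quote only the following: basic properties of relatively perfect morphisms, Gabber's embedding of an affine $F$-finite scheme in a regular one, a functorial resolution of vector spaces, and the structure of a $q$-linear map over an algebraically closed field. The compatibility of $\Sol$ with Kato's duality \cite[Theorem B]{BR26} is not needed, and we do not reprove it.

\subsection{Notation}
\begin{enumerate}
\item We fix a prime power $q=p^r$ and an integer $n\geq1$. The letter $X$ denotes a Noetherian $F$-finite $\bF_q$-scheme, not necessarily separated. By \cite{Kun76}, it is excellent and of finite dimension.
\item The letter $F$ denotes the \emph{$q$-power} Frobenius. It induces a finite $\Lambda$-linear endomorphism of the Noetherian scheme $W_nX$. Teichm\"uller lifts are written $[f]$, and restriction of scalars along a ring map $u$ is written $u_*$.
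\item Let $I\subset A$ be an ideal. The ideal $J=\ker(W_nA\to W_n(A/I))$ is additively generated by the $V^s[x]$ with $x\in I$ and $s<n$, and $F^eV^s[x]=p^s[x]^{q^e/p^s}$ for $e\geq n$. Hence $F(J)\subset J$, and for each $k$,
\begin{equation}\label{eq:J}
F^e(J)\subset J^k\qquad\text{for } e\gg0.
\end{equation}
\end{enumerate}

\section{Extensions on the flat and relatively perfect site}

\subsection{First properties}

A morphism is \emph{relatively perfect} if its relative Frobenius is an isomorphism; one may use either the $p$-th or the $q$-th power here. The site $X_{\FRP}$ consists of the flat and relatively perfect (FRP) $X$-schemes, with the \'etale topology. Unless stated otherwise, sheaves on it are sheaves of $\Lambda$-modules.

If $A\to B$ is FRP, then $W_nA\to W_nB$ is flat, $W_nB\otimes_{W_nA}A=B$, and $F$ induces an isomorphism $W_nB\otimes_{W_nA,F}W_nA\cong W_nB$; see \cite[Lemma 2]{Kat82} and \cite[\S2]{BS20}. It follows that $W_nB\otimes_{W_nA}W_nA'=W_n(B\otimes_AA')$ for any $A\to A'$, since both sides are flat over $W_nA'$ and they agree modulo a nilpotent ideal.

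For $M$ quasi-coherent on $W_nX$, let $\ul M$ be the sheaf given locally by $B\mapsto M\otimes_{W_nA}W_nB$. The functor $M\mapsto\ul M$ is exact, and $\ul M$ has no higher cohomology on affine objects. We always identify
\begin{equation}\label{eq:FM}
\ul{F_*M}=\ul M\qquad\text{via}\quad m\otimes b\longmapsto m\otimes F(b).
\end{equation}
By flat base change, $M\mapsto\ul M$ commutes with $i_*$ for a closed immersion $i$, and with $Rj_*$ for an open immersion $j$.

The next lemma and its proof by canonical lifting are due to Kato \cite[\S\S1--2]{Kat87}; see also \cite[\S2]{BR26}.

\begin{lemma}\label{lem:closed}
Let $i\colon Z\hookrightarrow X$ be a closed immersion. Then $i_*$ and its left adjoint $i^{-1}$ are exact on FRP sheaves, and $i^{-1}i_*=\mathrm{id}$. In particular, $i_*$ is fully faithful on derived categories.
\end{lemma}

\begin{proof}
Exactness of $i_*$ is checked on small \'etale sites, where it is standard. The rest is local, so let $X=\Spec R$ and $Z=\Spec A$ with $A=R/I$. Put $R_k=R/I^{[q^k]}$, so that $F^k$ induces a map $A\to R_k$.

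For an FRP $A$-algebra $B$, set $B_k=B\otimes_{A,F^k}R_k$. This is flat over $R_k$, and $B_{k+1}\otimes_RR_k\cong B_k$ via $b\otimes x\mapsto b^q\otimes x$. By \cite[Tag 0912]{Stacks}, the ring $\widetilde B=\lim B_k$ is flat over $R$, and $Q\otimes_R\widetilde B=\lim Q\otimes_RB_k$ for every finite $R$-module $Q$. Taking $Q=A$ gives $\widetilde B/I\widetilde B=B$. Taking $Q=F_*R$ shows that $\widetilde B$ is relatively perfect, because $F_*R\otimes_RB_k=F_*B_{k+1}$.

For any FRP $R$-algebra $D$, the relative Frobenius identifies $(D/ID)\otimes_{A,F^k}R_k$ with $D\otimes_RR_k$, naturally in $D$. Hence $\Hom_R(D,\widetilde B)=\Hom_A(D/ID,B)$. So $i^{-1}\cG$ is the sheafification of $B\mapsto\cG(\widetilde B)$, and both claims follow.
\end{proof}

\subsection{The additive group}

We need the analogue over $\bF_q$ of the Mac Lane and Breen--Deligne resolutions. There is a resolution
\begin{equation}\label{eq:res}
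\cdots\longrightarrow L_1(V)\longrightarrow L_0(V)\longrightarrow V\longrightarrow0,
\end{equation}
functorial in the $\bF_q$-vector space $V$, such that each $L_i$ is a \emph{finite} direct sum of functors $V\mapsto\bF_q[V^s]$. See \cite[Proposition 10.1]{FLS94} or \cite[Proposition 1.5]{FFSS99} for finite-dimensional $V$; the general case follows by filtered colimits. By Yoneda's lemma, the differentials are linear combinations of maps induced by matrices over $\bF_q$.

\begin{proposition}\label{prop:Ga}
Let $n=1$, let $R$ be a regular $F$-finite $\bF_q$-algebra with a $p$-basis $t_1,\dots,t_m$, and let $N$ be an $R$-module. Then
\[ \Hom_{\bF_q}(\ul R,\ul N)=\colim_a\bigoplus_{b\geq0}\Hom_R(F^a_*R,F^b_*N),\qquad \Ext^i_{\bF_q}(\ul R,\ul N)=0\quad(i>0). \]
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} The monomials $t^\alpha$ with $0\leq\alpha_j<q^a$ form a basis of $F^a_*R$. By \eqref{eq:FM}, the map
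\begin{equation}\label{eq:coord}
(t^\alpha F^a)_\alpha\colon\bigoplus_\alpha\ul R\longrightarrow\ul R
\end{equation}
is an isomorphism. The components $x_{a,\alpha}$ of its inverse are $\bF_q$-linear and satisfy
\begin{equation}\label{eq:trans}
x_{a,\alpha}=\sum_{0\leq\beta_j<q}t^\beta\,x_{a+1,\alpha+q^a\beta}^{\,q}.
\end{equation}
Let $P_a$ be the polynomial ring over $R$ on the symbols $x_{a,\alpha}$, and let $P=\colim P_a$ with transition maps \eqref{eq:trans}. Then $P$ is flat over $R$. It is also relatively perfect. Indeed, the maps $P_a\to P_{a+1}\otimes_{R,F}R$ given by $x_{a,\alpha}\mapsto\sum_\beta t^\beta x_{a+1,\alpha+q^a\beta}$ are inverse to the relative Frobenius up to transition maps. By construction, $\Spec P$ represents $\ul R$. (It is Kato's relative perfection of the affine line.)

A homomorphism $\ul R\to\ul N$ is thus an $\bF_q$-linear element of $N\otimes_RP$. The $\bF_q$-linear polynomials in $N\otimes_RP_a$ are the finite sums $\sum y_{\alpha,b}\,x_{a,\alpha}^{q^b}$ with $y_{\alpha,b}\in N$. For fixed $b$, such a sum is the homomorphism induced by the linear map $F^a_*R\to F^b_*N$, $t^\alpha\mapsto y_{\alpha,b}$. This proves the first formula.

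\emph{Step 2: weights.} Fix $i>0$ and put $H=\Ext^i_{\bF_q}(\ul R,\ul N)$. Apply \eqref{eq:res} to $\ul R$ and sheafify. Each $\ul R^s$ is represented by an affine object, so $H$ is the $i$-th cohomology of a complex whose terms are finite sums of modules $N\otimes_RP^{\otimes s}$. The differentials are built from $\bF_q$-linear substitutions, so this complex is the colimit of the corresponding complexes for the $P_a$. We say that a class has \emph{level $a$} if it comes from $P_a$.

Give $x_{a,\alpha}$ the weight $q^{-a}$. The relations \eqref{eq:trans} and the differentials are homogeneous, so $H=\bigoplus_{w\geq0}H_w$. Write $\xi\circ g$ for the pullback of $\xi\in H$ along an endomorphism $g$ of $\ul R$. The function $x_{a+1,\alpha}\circ F$ equals $x_{a,\alpha/q}$ if $q$ divides $\alpha$, and is zero otherwise. Hence $H_w\circ F\subset H_{qw}$.

\emph{Step 3: vanishing.} Consider the Artin--Schreier sequence
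\[ 0\longrightarrow\bF_q\longrightarrow\ul R\xrightarrow{\ F-1\ }\ul R\longrightarrow0. \]
Since $\Ext^i_{\bF_q}(\bF_q,\ul N)=H^i(\Spec R,\ul N)=0$, pullback along $F-1$ is surjective on $H$. Let $\xi\in H_w$ with $w>0$, and write $\xi=\eta\circ F-\eta$. The element $\eta$ has finitely many nonzero components $\eta_v$. Comparing weights in $wq^{\bZ}$, from the bottom up, gives $\eta_{q^bw}=0$ for $b<0$ and $\eta_{q^bw}=-\xi\circ F^b$ for $b\geq0$. Therefore
\begin{equation}\label{eq:nil}
\xi\circ F^b=0\qquad\text{for } b\gg0.
\end{equation}

Suppose now that $\xi$ has level $0$ and weight $w$. It is represented by homogeneous polynomials of degree $w$, so $\xi\circ c=c^w\xi$ for all $c\in R$. If $w=0$, taking $c=0$ gives $\xi=0$. If $w>0$, choose $b$ as in \eqref{eq:nil}. Then
\[ \xi\circ t^\alpha F^b=t^{\alpha w}(\xi\circ F^b)=0\qquad\text{for all }\alpha, \]
and $\xi=0$ because \eqref{eq:coord} is an isomorphism. So all classes of level $0$ vanish. Finally, if $\xi$ has level $a$, then each $\xi\circ t^\alpha F^a$ has level $0$, and \eqref{eq:coord} again gives $\xi=0$.
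\end{proof}

\subsection{Coherent sheaves}

Let $S$ be a Noetherian ring or scheme with a finite endomorphism $F$. For a coherent module $M$ and a quasi-coherent module $N$, set
\[ E^i_S(M,N)=\bigoplus_{d\in\bZ}\ \colim_{a\gg0}\ \Ext^i_S(F^a_*M,F^{a+d}_*N), \]
with transition maps induced by the exact functor $F_*$. This is a $\delta$-functor in each variable. For $S=W_nX$, the identification \eqref{eq:FM} gives a morphism of $\delta$-functors
\begin{equation}\label{eq:comp}
E^i_{W_nX}(M,N)\longrightarrow\Ext^i_\Lambda(\ul M,\ul N).
\end{equation}

\begin{theorem}[Theorem \ref{thmB}]\label{thm:ext}
The map \eqref{eq:comp} is bijective.
\end{theorem}

The reduction to Proposition \ref{prop:Ga} uses the following observation twice.

\begin{lemma}\label{lem:sandwich}
Let $u\colon S\to S'$ and $v\colon S'\to S$ be ring maps commuting with $F$, such that $uv=F^e$ and $vu=F^e$. Then $u_*\colon E^i_{S'}(M,N)\to E^i_S(u_*M,u_*N)$ is bijective.
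\end{lemma}

\begin{proof}
Apply $u_*$, $v_*$ and $u_*$ in turn. Each composite of two consecutive maps is $F^e_*$, which is bijective on $E^i$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
\emph{Step 1: $X=\Spec R$, with $R$ as in Proposition \ref{prop:Ga}.} We first replace $W_nR$ by a flat lift $C$ of $R$ over $\Lambda$. For $n=1$ one can simply take $C=R$, with $u$ and $v$ below equal to the identity.

The map $R_0=\bF_q[t_1,\dots,t_m]\to R$ is relatively perfect. It is flat, as is any relatively perfect algebra over the regular ring $R_0$ \cite[Proposition 5.2]{Kat86}. Embed the polynomial ring $C_0=\Lambda[t_1,\dots,t_m]$ in $W_nR_0$ by $t_j\mapsto[t_j]$. It is stable under $F$. It contains $F^n(W_nR_0)$, because $W_nR_0$ is additively generated by the $V^s[\lambda t^\alpha]$ with $\lambda\in\bF_q$. Define
\[ C=W_nR\otimes_{W_nR_0,F^n}C_0,\qquad v(x)=x\otimes1,\qquad u(x\otimes c)=F^n(x)\,c, \]
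and let $F$ act on $C$ as $F\otimes F$. The maps $v\colon W_nR\to C$ and $u\colon C\to W_nR$ satisfy $uv=F^n$ and $vu=F^n$. The ring $C$ is flat over $C_0$, hence over $\Lambda$, and $u$ induces $C/p=R\otimes_{R_0,F^n}R_0\cong R$. So $C$ is Noetherian, and $F^a_*C$ is free over $C$ on the $t^\alpha$, as this holds modulo $p$.

The statement for $(M,N)$ is equivalent to the statement for $(v_*u_*M,v_*u_*N)=(F^n_*M,F^n_*N)$. By Lemma \ref{lem:sandwich}, it is thus enough to show that
\[ E^i_C(M,N)\longrightarrow\Ext^i_\Lambda(\ul{v_*M},\ul{v_*N}) \]
is bijective for $C$-modules $M$ and $N$ with $M$ finite. By the five lemma, we may assume that $pN=0$ and $M=C$. The left side then vanishes for $i>0$, and equals $E^0_R(R,N)$ for $i=0$. On the right, $\ul{v_*N}=\ul N$, and $\ul{v_*C}$ is flat over $\Lambda$ with reduction $\ul R$ modulo $p$. So the right side is $\Ext^i_{\bF_q}(\ul R,\ul N)$, and Proposition \ref{prop:Ga} applies.

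\emph{Step 2: $X=\Spec A$.} By Gabber's construction \cite[Remark 13.6]{Gab04} (see also \cite[\S3.1]{BBST26}), $A$ is a quotient of a regular $F$-finite ring $R$ with a finite $p$-basis. Replacing $R$ by $R\otimes_{\bF_p}\bF_q$, we may assume that $R\to A$ is a map of $\bF_q$-algebras. By Lemma \ref{lem:closed}, the right side of \eqref{eq:comp} can be computed on $\Spec R$. We show that the same holds for the left side.

Let $S=W_nR$ and $J=\ker(S\to W_nA)$. For a finite $J$-power torsion module $M$ and an $S/J$-module $N$, we have
\[ \colim_k\Ext^i_{S/J^k}(M,N)=\Ext^i_S(M,N). \]
Indeed, both sides are $\delta$-functors in $M$, and they agree in degree $0$. On both sides a class of positive degree is killed by a surjection $(S/J^k)^s\to M$ with $k\gg0$. For the right side this holds because $\colim_k\Ext^i_S(S/J^k,N)=H^i_J(N)=0$ for $i>0$.

Consequently $E^i_S(M,N)=\colim_kE^i_{S/J^k}(M,N)$ for $W_nA$-modules $M$ and $N$. By \eqref{eq:J}, a power of $F$ induces a map $S/J\to S/J^k$. Lemma \ref{lem:sandwich} then identifies every term of this colimit with $E^i_{W_nA}(M,N)$.

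\emph{Step 3: the general case.} The map \eqref{eq:comp} makes sense for a bounded complex $N$ of quasi-coherent sheaves, and the complexes for which it is bijective in all degrees form a triangulated subcategory. Let $j\colon U\hookrightarrow X$ be an affine open subscheme. For $N=Rj_*N'$, restriction to $U$ is bijective on both sides of \eqref{eq:comp}. So this subcategory contains $Rj_*N'$ by Step 2. The cone of $N\to Rj_*(N|_U)$ is acyclic on $U$, and on every open set on which $N$ is acyclic. Running through a finite affine cover of $X$ finishes the proof.
\end{proof}

\section{Cartier modules and their fixed points}

\subsection{Definitions and exactness}

\begin{definition}
A \emph{Cartier module} is a quasi-coherent sheaf $M$ on $W_nX$ with a linear map $\kappa\colon F_*M\to M$. It is \emph{nilpotent} if $\kappa^e=0$ for some $e$. It is \emph{locally nilpotent} (resp.\ \emph{ind-coherent}) if it is a union of nilpotent (resp.\ coherent) Cartier submodules. The category $\Crys_X$ is the Serre quotient of the coherent Cartier modules by the nilpotent ones.

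By \eqref{eq:FM}, $\kappa$ induces an endomorphism of $\ul M$, characterized by $\kappa(m\otimes F(b))=\kappa(m)\otimes b$. We set $\Sol M=\ker(\kappa-1\colon\ul M\to\ul M)$.
\end{definition}

\begin{remark}\label{rem:basic}
\begin{enumerate}
\item If $M$ is locally nilpotent, then $\kappa-1$ is bijective on $\ul M$.
\item On an affine scheme, let $\mathfrak a$ be an ideal with $F(\mathfrak a)\subset\mathfrak a$, for instance a power of a prime ideal. Then the submodule $M[\mathfrak a]$ killed by $\mathfrak a$ is stable under $\kappa$.
\item For $M$ coherent, $\kappa\colon F_*M\to M$ is an isomorphism in $\Crys_X$, and it induces the identity $\Sol F_*M=\Sol M$ under \eqref{eq:FM}. Replacing $M$ by $F^a_*M$ therefore changes neither the crystal nor the pair $(\ul M,\kappa)$.
\end{enumerate}
\end{remark}

The next result is in \cite[\S3.3]{BR26}. As there, the idea is to find a right inverse of $\kappa$ on generators.

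\begin{proposition}\label{prop:exact}
If $M$ is a coherent Cartier module, then $\kappa-1$ is surjective on $\ul M$. Hence $\Sol$ induces an exact functor on $\Crys_X$.
\end{proposition}

\begin{proof}
We may assume that $X=\Spec A$ and $M\neq0$. The statement is stable under extensions and $M$ is Noetherian, so it suffices to prove it for some nonzero Cartier submodule of $M$.

Let $\fp$ be maximal among the associated primes of $M$. Passing to $M[\fp]$, we may assume that $M$ is torsion-free over the domain $W_nA/\fp$, which is a quotient of $A$. We may also assume that its rank is minimal among those of its nonzero Cartier submodules. If $\kappa M=0$, we are done. Otherwise $fM\subset\kappa M$ for some nonzero $f$ in this domain, and
\[ f^2M\subset f\kappa M=\kappa(f^qM)\subset\kappa(f^2M). \]
Passing to $\sum_{a\geq0}\kappa^a(f^2M)$, we may thus assume that $\kappa M=M$.

Choose generators $e_1,\dots,e_s$ of $M$, and elements $e'_j=\sum_kc_{jk}e_k$ with $c_{jk}\in A$ and $\kappa e'_j=e_j$. For sections $y_j$ of the structure sheaf,
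\[ (\kappa-1)\sum_je'_j\otimes y_j^q=\sum_ke_k\otimes\Bigl(y_k-\sum_jc_{jk}y_j^q\Bigr). \]
The map $(y_k)\mapsto(y_k-\sum_jc_{jk}y_j^q)$ is an \'etale endomorphism of the group scheme $\mathbb G^s_{a,A}$. It is surjective, since the fibers of $\mathbb G^s_{a,A}$ are connected. So every section of $\ul M$ lies \'etale locally in the image of $\kappa-1$. Exactness follows from the snake lemma.
\end{proof}

\subsection{Two finiteness statements}

The results of this subsection are due to Blickle--B\"ockle \cite{BB13} and Baudin \cite[\S3.2]{Bau23}, \cite[\S4]{Bau25}, whose arguments we follow. The contraction estimate goes back to Anderson \cite{And00}.

A Cartier module is ind-coherent if and only if $\sum_a\kappa^aL$ is coherent for every coherent subsheaf $L$. This condition is local on $X$. It is also stable under extensions. Indeed, suppose that $M'\subset M$ and $M/M'$ are ind-coherent. After enlarging $L$ we have $\kappa L\subset L+M'$. Then $\kappa L\subset L+L'$ for a coherent Cartier submodule $L'\subset M'$, and $L+L'$ is stable under $\kappa$.

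\begin{lemma}\label{lem:contract}
Let $X=\Spec A$ and $f\in A$, and let $M$ be a Cartier module on which $[f]$ is invertible. Let $L\subset M$ be a finite submodule with $\kappa L\subset[f]^{-1}L$, and put $L_m=[f]^{-m}L$. Then $L_3$ is stable under $\kappa$, and $\bigl(\bigcup_mL_m\bigr)/L_3$ is locally nilpotent.
\end{lemma}

\begin{proof}
We have $\kappa L_m\subset L_{\lceil m/q\rceil+1}$. The new index is at most $3$ for $m=3$, and is less than $m$ for $m>3$.
\end{proof}

\begin{lemma}\label{lem:efface}
Let $M$ and $N$ be coherent Cartier modules and let $i>0$. Every class in $\Ext^i_{W_nX}(M,N)$ is killed by an embedding of $N$ in a coherent Cartier module.
\end{lemma}

\begin{proof}
Embed $N$ in an injective quasi-coherent sheaf $Q$ which is a finite sum of indecomposable ones \cite[II, \S7]{Har66}. By injectivity, $\kappa$ extends to a map $F_*Q\to Q$. The class dies in $Q$, and $\Ext^i(M,-)$ commutes with filtered colimits. So it suffices to show that $Q$ is ind-coherent.

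This is local, so let $X=\Spec A$. Then $Q$ is a finite sum of injective hulls of residue fields $k(\fp)$. If $\fp$ is maximal among the primes that occur, the corresponding summands form the Cartier submodule $\bigcup_kQ[\fp^k]$. Using stability under extensions, we reduce to the case of a single prime, and then to the quotients $Q[\fp^{k+1}]/Q[\fp^k]$. These are finite-dimensional $k(\fp)$-vector spaces. In such a space, any finite spanning submodule $L$ satisfies $\kappa L\subset[f]^{-1}L$ for some $[f]\notin\fp$. By Lemma \ref{lem:contract}, $L$ lies in a coherent Cartier submodule.
\end{proof}

\begin{lemma}\label{lem:open}
Let $j\colon U\hookrightarrow X$ be an open immersion, and let $M$ be a coherent Cartier module on $W_nU$. Then each $R^ij_*\Sol M$ is $\Sol$ of a coherent Cartier module on $W_nX$, and it vanishes for $i\gg0$.
\end{lemma}

\begin{proof}
Call a Cartier module \emph{nil-coherent} if it has a coherent Cartier submodule with locally nilpotent quotient. This property passes to subquotients and finite sums, and it implies ind-coherence. It is local on $X$: given ind-coherence, the finitely many local coherent submodules lie in a global one.

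Locally on $X$, the $R^ij_*M$ are computed by a finite \v Cech complex whose terms are finite sums of Cartier modules $M(D(f))$. These are nil-coherent by Lemma \ref{lem:contract}, applied to a submodule $L$ spanned by generators over $D(f)$ and to a power of $f$. So $R^ij_*M$ is nil-coherent; let $M_i$ be a coherent Cartier submodule with locally nilpotent quotient. By Proposition \ref{prop:exact} and Remark \ref{rem:basic}(1), the map $\kappa-1$ is surjective on $\ul{R^ij_*M}=R^ij_*\ul M$, with kernel $\Sol M_i$. The long exact sequence of $Rj_*$ gives $R^ij_*\Sol M=\Sol M_i$.
\end{proof}

\section{The correspondence}

\subsection{Full faithfulness}

\begin{theorem}[First half of Theorem \ref{thmA}]\label{thm:ff}
The functors $\Sol\colon\Crys_X\to\Sh(X_{\FRP},\Lambda)$ and $\Sol\colon D^b(\Crys_X)\to D^b(X_{\FRP},\Lambda)$ are fully faithful.
\end{theorem}

We first extract what we need from Theorem \ref{thm:ext}.

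\begin{lemma}\label{lem:key}
Let $M$ and $N$ be coherent Cartier modules.
\begin{enumerate}
\item Let $\xi\in\Ext^i_\Lambda(\Sol M,\ul N)$. After replacing $M$ and $N$ by suitable $F^a_*M$ and $F^b_*N$, the class $\xi$ is induced by an element of $\Ext^i_{W_nX}(M,N)$.
\item If a linear map $\phi\colon M\to N$ vanishes on $\Sol M$, then $\phi\kappa^e=0$ for some $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ext}, the group $H^i=\Ext^i_\Lambda(\ul M,\ul N)$ is a direct sum $\bigoplus_dH^i_d$. Precomposition $\kappa^*$ with the Cartier operator of $M$ sends $H^i_d$ to $H^i_{d-1}$. So $\kappa^*-1$ is injective on $H^i$ for all $i$. The long exact sequence of $0\to\Sol M\to\ul M\xrightarrow{\kappa-1}\ul M\to0$ then gives
\[ \Ext^i_\Lambda(\Sol M,\ul N)=H^i/(\kappa^*-1)H^i=\colim\bigl(H^i_0\xrightarrow{\kappa^*}H^i_{-1}\xrightarrow{\kappa^*}\cdots\bigr). \]
This proves (1). It also proves (2), because $F_*$ is faithful.
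\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
We use Remark \ref{rem:basic}(3) freely.

\emph{Faithfulness.} If $\Sol M=0$, then $M$ is nilpotent by Lemma \ref{lem:key}(2) applied to the identity. Since $\Sol$ is exact, it is faithful.

\emph{Fullness.} Let $g\colon\Sol M\to\Sol N\subset\ul N$ be a morphism. By Lemma \ref{lem:key}(1), we may assume that $g$ is induced by a linear map $\phi\colon M\to N$. The linear map $\kappa\phi-\phi\kappa\colon F_*M\to N$ vanishes on $\Sol M$, since $g$ takes values in $\Sol N$. By Lemma \ref{lem:key}(2), we get $\kappa\phi\kappa^e=\phi\kappa^{e+1}$ for some $e$. So $\phi\kappa^e\colon F^e_*M\to N$ is a morphism of Cartier modules, and it induces $g$.

\emph{Higher extensions.} We claim that for $i>0$, every $\xi\in\Ext^i_\Lambda(\Sol M,\Sol N)$ is killed by a monomorphism $N\to N'$ in $\Crys_X$. Consider the exact sequence
\[ \Ext^{i-1}_\Lambda(\Sol M,\ul N)\xrightarrow{\ \delta\ }\Ext^i_\Lambda(\Sol M,\Sol N)\longrightarrow\Ext^i_\Lambda(\Sol M,\ul N). \]
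By Lemmas \ref{lem:key}(1) and \ref{lem:efface}, enlarging $N$ kills the image of $\xi$ on the right. So we may assume that $\xi=\delta\eta$. If $i>1$, a second enlargement kills $\eta$ in the same way. If $i=1$, we may assume that $\eta$ is induced by a linear map $\phi\colon M\to N$. Take
\[ N'=N\oplus M,\qquad\kappa(x,y)=(\kappa x+\phi\kappa y,\ \kappa y). \]
For a section $y$ of $\Sol M$ we have $(\kappa-1)(0,y)=(\phi y,0)$. Thus the composite of $\eta$ with $\ul N\to\ul{N'}$ lifts along $\kappa-1$, and $\xi$ dies in $\Sol N'$. This proves the claim.

Now $\Ext^*_{\Crys_X}(M,-)\to\Ext^*_\Lambda(\Sol M,\Sol(-))$ is a morphism of $\delta$-functors on $\Crys_X$, bijective in degree $0$. On both sides, each class of positive degree is killed by a monomorphism; for the Yoneda groups on the left this is automatic. By dimension shifting, the morphism is bijective in all degrees. Full faithfulness on $D^b(\Crys_X)$ follows by truncation.
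\end{proof}

\subsection{The essential image}

Let $\cS_X\subset D^b(X_{\FRP},\Lambda)$ be the essential image of $\Sol$. By Theorem \ref{thm:ff}, it is a triangulated subcategory, and it consists of the bounded complexes whose cohomology sheaves are $\Sol$ of a crystal.

We recall the definitions of \cite[\S2 and \S4.3]{BR26}. Let $i\colon Z\hookrightarrow X$ be a closed immersion with open complement $j\colon U\hookrightarrow X$. For $\cF\in D^+(X_{\FRP},\Lambda)$, sections with support in $Z$ fit in an exact triangle
\begin{equation}\label{eq:triangle}
R\Gamma_Z\cF\longrightarrow\cF\longrightarrow Rj_*(\cF|_U)\xrightarrow{\ +1\ }.
\end{equation}
Set $i^!\cF=i^{-1}R\Gamma_Z\cF$, and let $\theta_Z\colon R\Gamma_Z\cF\to i_*i^!\cF$ be the adjunction map. For a locally closed immersion $h$, one defines $h^!$ by applying this to the closure and restricting.

For each regular locally closed subscheme $Z\subset X$, fix a \emph{unit dualizing module} $\omega_Z$, compatibly with restriction to open subsets. This means a coherent Cartier module on $W_nZ$ whose underlying sheaf is dualizing, and for which the adjoint $\omega_Z\to F^\flat\omega_Z$ of $\kappa$ is an isomorphism. Here $F^\flat$ is the right adjoint of $F_*$. For $n=1$ one takes $\det\Omega^1_{Z/\bF_p}$ with the $r$-th iterate of the Cartier operator, as in \cite[Theorem A]{BR26}. For general $n$, the modules used in \cite[\S4.3]{BR26} are those induced by a given unit dualizing complex on $W_nX$. Our proof works for any choice.

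\begin{definition}\label{def:dc}
A sheaf on $Z_{\FRP}$, with $Z$ regular, is \emph{dual-lisse} if it is isomorphic to $E\otimes_\Lambda\Sol\omega_Z$, where $E$ is (the pullback of) a locally constant \'etale sheaf of finite $\Lambda$-modules.

A complex $\cF\in D^b(X_{\FRP},\Lambda)$ is \emph{dual-constructible} if the following hold.
\begin{enumerate}
\item The map $\theta_Z$ is an isomorphism for every closed subscheme $Z\subset X$.
\item There are reduced closed subschemes $\emptyset=Z_{-1}\subset Z_0\subset\dots\subset Z_e=X_{\mathrm{red}}$ with $\dim Z_\nu=\nu$ for $\nu\geq0$, such that each $X_\nu=Z_\nu\setminus Z_{\nu-1}$ is regular and dense in $Z_\nu$, and $h_\nu^!\cF$ has dual-lisse cohomology sheaves. Here $h_\nu\colon X_\nu\hookrightarrow X$ is the immersion.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:glue}
We have $i_*\cS_Z\subset\cS_X$ and $Rj_*\cS_U\subset\cS_X$. If $\cF\in\cS_X$, then $\theta_Z$ is an isomorphism and $i^!\cF\in\cS_Z$.
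\end{lemma}

\begin{proof}
The first inclusion is clear, and the second follows from Lemma \ref{lem:open}. Let $\cF\in\cS_X$. By \eqref{eq:triangle}, $R\Gamma_Z\cF$ lies in $\cS_X$, so each of its cohomology sheaves is $\Sol M$ for a coherent Cartier module $M$. This sheaf vanishes on $U$, so $M|_U$ is nilpotent by faithfulness.

Replacing $M$ by $\kappa^aM$ for large $a$, we may assume that $M$ is killed by a power of the ideal $J$ of $W_nZ$. By \eqref{eq:J}, the submodule $\kappa^eM$ is then killed by $J$ for large $e$. So $\Sol M=i_*\Sol M'$ for a coherent Cartier module $M'$ on $W_nZ$. Both remaining claims can be checked on cohomology sheaves, where they now follow from Lemma \ref{lem:closed}.
\end{proof}

The last ingredient is a form, at the generic point, of Katz's description of unit Frobenius modules \cite[Proposition 4.1.1]{Katz73}.

\begin{lemma}\label{lem:generic}
Let $Z\subset X$ be regular and locally closed. Every dual-lisse sheaf on $Z$ lies in $\cS_Z$. Conversely, if $M$ is a coherent Cartier module on $W_nZ$, then $\Sol M$ is dual-lisse on a dense open subset of $Z$.
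\end{lemma}

\begin{proof}
Let $E$ be a locally constant sheaf of finite $\Lambda$-modules. \'Etale locally it has a finite free presentation. So $E\otimes_\Lambda\omega_Z$ is a coherent Cartier module by descent, and exactness of $\Sol$ gives
\begin{equation}\label{eq:lisse}
\Sol(E\otimes_\Lambda\omega_Z)=E\otimes_\Lambda\Sol\omega_Z.
\end{equation}
This proves the first claim.

For the converse, assume that $Z$ is connected, and let $K$ be a separable closure of its function field. We first work over the Artinian local ring $S=W_nK$. The base change $\omega$ of $\omega_Z$ to $S$ is a unit Cartier module and an injective hull of $K$. Let $N$ be a Cartier module of finite length over $S$. Since $\omega$ is unit, the rule
\[ \kappa\circ\tau(\phi)=\phi\circ\kappa \]
defines an $F$-linear endomorphism $\tau$ of $\Hom_S(N,\omega)$. Its fixed points form the $\Lambda$-module $T(N)$ of Cartier morphisms $N\to\omega$.

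For an $F$-linear endomorphism $\tau$ of a finite-dimensional $K$-vector space, $\tau-1$ is surjective with finite kernel, and this kernel is zero only if $\tau$ is nilpotent. Indeed, $\tau-1$ is an \'etale map of affine spaces, so we may pass to the algebraic closure. There the space is the sum of a part with a $\tau$-fixed basis and a part on which $\tau$ is nilpotent \cite[p.~143]{Mum70}. Filtering by powers of the maximal ideal extends these statements to $S$-modules of finite length.

It follows that $T$ is an exact contravariant functor to finite $\Lambda$-modules. If $T(N)=0$, then $\tau^e=0$ for some $e$. So $\phi\kappa^e=\kappa^e\tau^e(\phi)=0$ for every $\phi$, and $N$ is nilpotent. Hence a morphism has nilpotent kernel and cokernel as soon as $T$ turns it into a bijection. Moreover $\Hom_S(\omega,\omega)=S$ with $\tau=F$, so $T(\omega)=\Lambda$.

Let $M_S$ be the base change of $M$. Put $V=T(M_S)$ and $E=\Hom_\Lambda(V,\Lambda)$, and consider the evaluation maps
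\begin{equation}\label{eq:zigzag}
M_S\longrightarrow\Hom_\Lambda(V,\omega)\longleftarrow E\otimes_\Lambda\omega.
\end{equation}
Using a free presentation of $V$, we get $T(\Hom_\Lambda(V,\omega))=V$. Also $T(E\otimes_\Lambda\omega)=\Hom_\Lambda(E,\Lambda)$. So $T$ turns the first map into the identity of $V$, and the second into the map from $V$ to its bidual. The latter is bijective because $\Lambda$ is self-injective. Thus both maps in \eqref{eq:zigzag} have nilpotent kernel and cokernel.

The Galois group acts continuously on $V$ and $E$, and \eqref{eq:zigzag} is equivariant. So the diagram descends to the generic point of $Z$. It then spreads out to a dense open subset, on which $V$ and $E$ are locally constant and both maps are isomorphisms of crystals. We conclude by \eqref{eq:lisse}.
\end{proof}

\begin{theorem}[Second half of Theorem \ref{thmA}]\label{thm:image}
A complex lies in $\cS_X$ if and only if it is dual-constructible.
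\end{theorem}

\begin{proof}
Let $\cF\in\cS_X$. Condition (1) of Definition \ref{def:dc} holds by Lemma \ref{lem:glue}. We construct the $Z_\nu$ by descending induction, starting from $Z_e=X_{\mathrm{red}}$. For the immersion $i_\nu\colon Z_\nu\hookrightarrow X$ we have $i_\nu^!\cF\in\cS_{Z_\nu}$ by Lemma \ref{lem:glue}. By Lemma \ref{lem:generic}, its finitely many nonzero cohomology sheaves are dual-lisse on a dense regular open subset $X_\nu\subset Z_\nu$. If $\nu>0$, we shrink $X_\nu$ so that its complement has dimension exactly $\nu-1$. We let $Z_{\nu-1}$ be this complement.

Conversely, let $\cF$ be dual-constructible. Put $\cF_\nu=R\Gamma_{Z_\nu}\cF$, so that $\cF_e=\cF$ and $\cF_{-1}=0$. Let $j_\nu\colon X\setminus Z_{\nu-1}\hookrightarrow X$ be the open immersion and $k_\nu\colon X_\nu\hookrightarrow X\setminus Z_{\nu-1}$ the closed immersion. By condition (1), the restriction of $\cF_\nu$ along $j_\nu$ is $k_{\nu*}h_\nu^!\cF$. So \eqref{eq:triangle} gives exact triangles
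\[ \cF_{\nu-1}\longrightarrow\cF_\nu\longrightarrow Rj_{\nu*}k_{\nu*}h_\nu^!\cF\xrightarrow{\ +1\ }. \]
If $\cF_\nu$ is bounded, then so is $h_\nu^!\cF$. The third term then lies in $\cS_X$ by Lemmas \ref{lem:generic} and \ref{lem:glue}, and $\cF_{\nu-1}$ is bounded. By descending induction, all the third terms lie in $\cS_X$. Since $\cS_X$ is triangulated, it contains $\cF$.
\end{proof}

\end{document}
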